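\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{condition}{Condition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}{\hat\beta_j^{(BS\text{-}DB)}}

\title{A short proof of asymptotic normality\\ for the bootstrapped debiased Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bootstrapped debiased Lasso (BS-DB) of S.~Li gives confidence intervals for one coefficient of a high-dimensional linear model. Its remaining bias is governed by the number $s_-$ of weak signals rather than by the full sparsity. We give a short, self-contained proof of the bias bound and of asymptotic normality, based on the Lipschitz property of the Lasso fit and the rotation invariance of Gaussian designs. When the precision matrix is unknown, the proof shows that the original sparsity assumption on this matrix is unnecessary. When it is known and the coefficient is nonzero, the original normality statement is false as printed. We prove it under the condition $\rho_Ss_-\log p=o(n)$, where $\rho_S$ is the $\ell_\infty$ operator norm of the inverse covariance on the support. An example shows that $o(n)$ cannot be replaced by $O(n)$.
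\end{abstract}

\section{Introduction}

\subsection{Background}
Confidence intervals in sparse regression are commonly built by adding a one-step correction to the Lasso \cite{ZZ14,vdG14,JM14}. With $n$ observations, $p$ covariates and $s$ nonzero coefficients, the usual analysis needs $s\log p\ll\sqrt n$. Cai and Guo \cite{CG17} showed that this requirement is unavoidable in the minimax sense when the design covariance is unknown. For Gaussian designs with known covariance, Javanmard and Montanari \cite{JM18} reached much larger $s$ by a leave-one-out argument. Bellec and Zhang \cite{BZ22} showed that a degrees-of-freedom adjustment is then needed in general, and also obtained a sup-norm bound for the Lasso.

A second line of work asks only that the \emph{weak} coefficients be few. Li \cite{Li20} introduced the BS-DB estimator and proved a result of this kind under the irrepresentable condition. Yi and Zhang \cite{YZ22} chose the correction score by balancing the biases due to strong and weak signals. Li, Zheng, Zhou and Zhu \cite{LZZZ21} used a score exactly orthogonal to a screened set of covariates. The last two papers study other estimators, and we know of no proof of Li's theorem besides the original. Result numbers from \cite{Li20} refer to its arXiv text.

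\subsection{The debiased approach}
Let $y=X\beta+\eps$, where $X\in\R^{n\times p}$ has i.i.d.\ rows with covariance $\Sigma$ and is independent of $\eps$. Write $\Theta=\Sigma^{-1}$, and let $S$ be the support of $\beta$, with $s=|S|\ge1$. The Lasso \cite{Tib96} of a response $x\in\R^n$ is a minimizer of
\begin{equation}\label{lasso}
a\mapsto \frac1{2n}\|x-Xa\|^2+\lam\|a\|_1 .
\end{equation}
Fix a coordinate $j$. Given a pilot estimate $\tilde\beta$ and a score $w$ with $\langle w,X_j\rangle=n$, the one-step estimator $\tilde\beta_j+\langle w,y-X\tilde\beta\rangle/n$ has error
\begin{equation}\label{onestep}
\langle w,\ \eps-X_{-j}(\tilde\beta-\beta)_{-j}\rangle/n .
\end{equation}
BS-DB is an estimator of this form whose score depends on the selected support, and hence on the noise.

\subsection{Summary of our contributions}
The main result of \cite{Li20} consists of a bias bound (Lemma 3.4 there) and asymptotic normality (Theorem 3.6 there). We prove the following, without using any lemma of that paper.

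\textbf{(a)} The bias bound holds as stated, for both known and unknown $\Theta$.

\textbf{(b)} For unknown $\Theta$, normality holds as stated, and the sparsity assumption on $\Theta_j$ can be deleted.

\textbf{(c)} For known $\Theta$, normality holds as stated if $j\notin S$. If $j\in S$, it holds when $\rho_Ss_-\log p\ll n$. The printed statement has no such condition and is false: Proposition \ref{prop-example} is a counterexample with $\rho_Ss_-\log p\sim n$.

The original proof passes through two leave-one-out stability lemmas, separate sup-norm analyses of two Lasso fits, and an oracle inequality for the score under a restricted eigenvalue condition. Two observations replace these steps. First, the Lasso fit is $1$-Lipschitz in the response, so a single inequality gives both sup-norm bounds. Second, the score can be compared with the score built from the true support, whose direction is exactly uniform on the sphere. Normality then requires no consistent estimate of $\Theta_j$. Case (c) with $j\in S$ needs one more lemma, which supplies a step missing from the original argument.

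Several ingredients are borrowed. The cancellation of the signs of strong signals is Li's idea, as is the use of leave-one-out for the sup-norm, following \cite{JM18}. A union bound over $2^{s_-}$ supports also appears in \cite{Li20}. Support inclusion is Wainwright's witness argument \cite{Wai09}. The Lipschitz property is classical \cite{TT12}. So is bounding the size of a Lasso support through the KKT conditions \cite{BRT09}; see \cite{SS22} for a nodewise regression without sparsity of $\Theta$. Lemma \ref{lem-decouple} is a one-dimensional calculation of Kac--Rice type; see \cite{TLT13} for such formulas in adaptive regression.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean or spectral norm, $e_k$ for a standard basis vector and $\Theta_j=\Theta e_j$. For an index set $T$, $P_T$ is the orthogonal projection onto the column space of $X_T$, and $P_T^\perp=I-P_T$. Limits are taken as $n,p\to\infty$, and ``w.h.p.'' means with probability tending to one. The relation $a_n\ll b_n$ means $a_n=o(b_n)$. A quantity is $O_P(0)$ if it vanishes w.h.p. Generic constants are denoted by $C$.

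\subsection{Organization of the rest of the paper}
Section \ref{sec-procedure} recalls the estimator and Section \ref{sec-theory} states the results. Section \ref{sec-discussion} comments on them. The main theorem is proved in Section \ref{sec-proofs}. The Appendix proves the preliminary lemma and verifies the counterexample.

\section{The bootstrapped debiased Lasso}\label{sec-procedure}

\subsection{The procedure}
Let $\hat\beta$ be the Lasso of $y$, with support $\widehat S$, and let $\hat\beta^*$ be the Lasso of $X\hat\beta$. Li starts from the one-step estimator with pilot $\hat\beta$ and a score $\hat w_j$, and subtracts the bias estimate $\hat\beta^*_j-\hat\beta_j+\langle\hat w_j,X(\hat\beta-\hat\beta^*)\rangle/n$. Collecting terms gives
\begin{equation}\label{bsdb}
\bs=\tilde\beta_j+\langle\hat w_j,y-X\tilde\beta\rangle/n,\qquad \tilde\beta=2\hat\beta-\hat\beta^* .
\end{equation}
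The standard error is $\hat\sigma\|\hat w_j\|/n$, where $\hat\sigma^2=\|P_{\widehat S}^\perp y\|^2/(n-|\widehat S|)$.

\subsection{The correction score}
For a set $B$ not containing $j$, define
\[
v_B=\begin{cases}P_B^\perp z,\quad z=X\Theta_j/\Theta_{j,j},&\text{if $\Theta$ is known},\\[2pt]
X\kappa^B,&\text{if $\Theta$ is unknown},\end{cases}
\]
where
\[
\kappa^B\in\argmin_{\kappa:\,\kappa_j=1}\Big\{\frac1{2n}\|X\kappa\|^2+\lam_j\sum_{k\notin B\cup\{j\}}|\kappa_k|\Big\}.
\]
The vector $X\kappa^B$ does not depend on the choice of minimizer. In both cases $X_B^Tv_B=0$. The score is $\hat w_j=nv_B/\langle X_j,v_B\rangle$ with $B=\widehat S\setminus\{j\}$.

\section{Theoretical properties}\label{sec-theory}
The following conditions are those of \cite{Li20} and are assumed throughout.

\begin{condition}[Design]\label{cond-design}
The rows of $X$ are i.i.d.\ $N(0,\Sigma)$. The eigenvalues of $\Sigma$ lie in a fixed interval $[C_{\min},C_{\max}]\subset(0,\infty)$, and $\max_k\Sigma_{k,k}\le K_1$.
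\end{condition}
\begin{condition}[Errors]
The $\eps_i$ are i.i.d.\ with mean $0$, fixed variance $\sigma^2>0$ and sub-Gaussian norm at most $K_2$.
\end{condition}
\begin{condition}[Irrepresentability]
$\phi=\max_{k\notin S}\|\Sigma_{k,S}\Sigma_{S,S}^{-1}\|_1<1$.
\end{condition}
\begin{condition}[Sparsity and tuning]\label{cond-tuning}
$s\log p\ll n$, $\lam=c_1\sqrt{\log p/n}$ and $\lam_j=c_2\sqrt{\log p/n}$, with sufficiently large constants $c_1,c_2$. We use $c_1\ge5\sigma\sqrt{K_1}/(1-\phi)$ and $c_2\ge32C_{\max}$.
\end{condition}

Put $\rho_S=\max_{k\in S}\|\Sigma_{S,S}^{-1}e_k\|_1$. Then $1/C_{\max}\le\rho_S\le\sqrt s/C_{\min}$, so $\rho_S\lam\to0$.

\subsection{A preliminary lemma}
Let $b$ be the Lasso of $y$ and $b^*$ the Lasso of $Xb$, both restricted to vectors supported on $S$. They are functions of $X_S$ and $P_S\eps$. Set
\[
u=b-\beta,\qquad u^*=b^*-b,\qquad \Delta=u-u^*=2b-b^*-\beta .
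\]

\begin{lemma}[The two Lasso fits]\label{lem-fits}
\begin{enumerate}
\item[(a)] W.h.p.\ $\hat\beta=b$ and $\hat\beta^*=b^*$. Also $\hat\sigma\to\sigma$ in probability.
\item[(b)] There is a constant $C_0$ such that w.h.p.\ $\max_k(|u_k|+|u_k^*|)\le C_0\rho_S\lam$.
\item[(c)] Fix any such $C_0$. Let $S_+=\{k:|\beta_k|>C_0\rho_S\lam\}$, $S_-=S\setminus S_+$ and $s_-=|S_-|$. W.h.p.\ $b_k$ and $b_k^*$ have the sign of $\beta_k$ for all $k\in S_+$. Moreover $\|\Delta_{S_-}\|=O_P(\sqrt{s_-}\,\lam)$.
\end{enumerate}
\end{lemma}
The constant $C+C^*$ that defines $S_+$ in \cite{Li20} is an admissible $C_0$.

\subsection{Decomposition of the error}
Let
\[
A=S\setminus\{j\},\qquad A_+=S_+\setminus\{j\},\qquad \widehat B=A_+\cup\{k\in A:b_k\ne0\},\qquad \hat v=v_{\widehat B}.
\]
Then $A_+\subseteq\widehat B\subseteq A$ always, and $\widehat B=\widehat S\setminus\{j\}$ w.h.p. By \eqref{onestep}, \eqref{bsdb} and Lemma \ref{lem-fits}, w.h.p.
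\begin{equation}\label{decomp}
\bs-\beta_j=\frac{\langle v_A,\eps\rangle+D_1-D_2}{\langle X_j,\hat v\rangle},\qquad
D_1=\langle\hat v-v_A,\eps\rangle,\quad D_2=\langle\hat v,X_A\Delta_A\rangle .
\end{equation}

The leading term is handled by symmetry. The vector $v_A$ depends on $X$ alone. For an orthogonal matrix $O$, replacing $X$ by $OX$ preserves the law of $X$ and replaces $v_A$ by $Ov_A$. Hence, given $v_A\neq0$, the direction $v_A/\|v_A\|$ is uniform on the sphere and independent of $\eps$. With $G\sim N(0,I_n)$ independent of $\eps$,
\begin{equation}\label{clt}
\frac{\langle v_A,\eps\rangle}{\|v_A\|}\overset{d}{=}\frac{\|\eps\|}{\|G\|}\,G_1\overset{d}{\longrightarrow}N(0,\sigma^2).
\end{equation}
What remains is to bound $D_1$ and $D_2$.

\subsection{Main theorem}
Let $\mathcal T_n=n(\bs-\beta_j)/(\hat\sigma\|\hat w_j\|)$, and let $\Phi$ be the standard normal distribution function.

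\begin{theorem}[Remaining bias and asymptotic normality]\label{thm-main}
Under Conditions \ref{cond-design}--\ref{cond-tuning}, $\|\hat w_j\|\asymp\sqrt n$ w.h.p., and
\[
\bs-\beta_j=\hat\eta_j+\widehat{rem}_j,\qquad \frac{n\hat\eta_j}{\sigma\|\hat w_j\|}\overset d\longrightarrow N(0,1),
\]
where
\begin{equation}\label{bias}
\widehat{rem}_j=\begin{cases}
O_P\big(\{1+\rho_S\mathbf 1(j\in S)\}\sqrt{s_-\log p}\,/n\big)&\text{if $\Theta$ is known},\\[2pt]
O_P(s_-\log p/n)&\text{if $\Theta$ is unknown}.
\end{cases}
\end{equation}
The bound \eqref{bias} also holds for $\bs-\beta_j-\langle\hat w_j,\eps\rangle/n$. Furthermore,
\begin{equation}\label{normal}
\sup_{t\in\R}|\PP(\mathcal T_n\le t)-\Phi(t)|\to0
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\Theta$ is known, and either $j\notin S$ or $\rho_Ss_-\log p\ll n$;
\item[(ii)] $\Theta$ is unknown and $s_-\log p\ll\sqrt n$.
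\end{enumerate}
\end{theorem}

In case (ii), Theorem 3.6 of \cite{Li20} also assumes $\|\Theta_{S_+^c,j}\|_0\log p\ll\sqrt n$. The condition in case (i) is automatic if $\rho_S$ is bounded or if $s^{3/2}\log p\ll n$. It is weaker than $\rho_S^2s_-\log p\ll n$, which is what one needs to deduce \eqref{normal} from \eqref{bias} when $j\in S$.

\subsection{When the condition in (i) does not hold}
Theorem 3.6(i) of \cite{Li20} asserts \eqref{normal} for known $\Theta$ under Conditions \ref{cond-design}--\ref{cond-tuning} alone. The next result shows that this cannot be proved.

\begin{proposition}[A counterexample]\label{prop-example}
There is a sequence of models satisfying Conditions \ref{cond-design}--\ref{cond-tuning}, with $p=n$, standard Gaussian errors, $\phi=0$, $j\in S$ and $\rho_Ss_-\log p\sim n$, such that for known $\Theta$
\[
\mathcal T_n\overset d\longrightarrow N\big(c_1^2/\sqrt{2\pi},\,1\big).
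\]
\end{proposition}

\section{Discussion}\label{sec-discussion}
The proofs for known $\Theta$ in \cite{Li20} treat the projection $P^\perp_{\widehat S\setminus\{j\}}$ as a function of $X_{-j}$ and $\eps$. This is justified w.h.p.\ for $j\notin S$. For $j\in S$, however, the other coordinates are fitted to a response containing $-u_jX_j$, so their selection depends on $z$. Informally, each weak signal near the selection threshold then adds a bias of order $|u_j|\sqrt{\log p}/n$, and $|u_j|$ can be as large as $\rho_S\lam$. The effect resembles the search degrees of freedom of \cite{Tib15}. The covariance in our counterexample is of the type used in \cite{BZ22} against the unadjusted debiased Lasso.

We have not revisited the auxiliary results of \cite{Li20} on the ordinary debiased Lasso, on the rate of $\hat\sigma$, or on designs that violate irrepresentability.

\section{Proof of the main theorem}\label{sec-proofs}
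Besides textbook tail bounds, we use two published facts.
\begin{enumerate}
\item[(F1)] \cite[Corollary 5.35]{Ver12} With probability at least $1-2e^{-t^2/2}$, the singular values of an $N\times k$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt N$.
\item[(F2)] \cite[Theorem 1]{DF87} For $k\le n-4$, the first $k$ coordinates of a uniform point on the sphere of radius $R$ in $\R^n$ are within $2(k+3)/(n-k-3)$ of $N(0,R^2I_k/n)$ in total variation.
\end{enumerate}
Let $m_0=\lfloor n/(64\log p)\rfloor$, so that $s\ll m_0$. Apply (F1) with $t=\sqrt n/4$ and take a union bound over at most $p^{m_0}$ supports. W.h.p.,
\begin{equation}\label{eig}
\underline c\,n\|a\|^2\le\|Xa\|^2\le\bar c\,n\|a\|^2\qquad\text{whenever }\|a\|_0\le m_0,
\end{equation}
where $\underline c=C_{\min}/4$ and $\bar c=9C_{\max}/4$.

For $T\subseteq S$, let $M_T(x)$ be the fitted vector of the Lasso of $x$ restricted to $T$. Clearly $M_T(x)=M_T(P_Tx)$. Subtracting the KKT conditions for two responses shows that the increments of $M_T$ and $I-M_T$ have nonnegative inner product. Therefore
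\begin{equation}\label{lip}
M_T\text{ and }I-M_T\text{ are monotone and $1$-Lipschitz.}
\end{equation}
The KKT conditions also give $\|X_T^T(x-M_T(x))\|_\infty\le n\lam$. So if $X_T^TX_T\succeq\underline c\,nI$, then for every $x$,
\begin{equation}\label{resid}
\|P_Tx-M_T(x)\|^2\le ns\lam^2/\underline c=o(n).
\end{equation}

We will show that
\begin{equation}\label{size}
\langle X_j,\hat v\rangle\asymp\|\hat v\|^2\asymp n\ \text{ w.h.p.},\qquad\|\hat v-v_A\|=o_P(\sqrt n),
\end{equation}
and that $|D_1|+|D_2|=O_P(R_n)$, where
\begin{equation}\label{rates}
R_n=\begin{cases}
s_-\log p&\text{if $\Theta$ is unknown},\\
\sqrt{s_-\log p}&\text{if $\Theta$ is known and }j\notin S,\\
\sqrt{s_-\log p}+\rho_S\sqrt{\log p}+\rho_Ss_-\log p/\sqrt n&\text{if $\Theta$ is known and }j\in S.
\end{cases}
\end{equation}

These claims imply the theorem. Take $\hat\eta_j=\langle v_A,\eps\rangle/\langle X_j,\hat v\rangle$; its limit law follows from \eqref{clt} and \eqref{size}. By \eqref{decomp}, the two remainders in the theorem are $(D_1-D_2)/\langle X_j,\hat v\rangle$ and $-D_2/\langle X_j,\hat v\rangle$ w.h.p. If $s_-=0$, then $\widehat B=A$ and both vanish. If $s_-\ge1$, the last line of \eqref{rates} is $O(\rho_S\sqrt{s_-\log p})$. This gives \eqref{bias}. Finally, w.h.p.
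\begin{equation}\label{stat}
\mathcal T_n=\frac{\langle v_A,\eps\rangle+D_1-D_2}{\hat\sigma\|\hat v\|}.
\end{equation}
In cases (i) and (ii) we have $R_n\ll\sqrt n$, since $\rho_S^2\le Cs$. Slutsky's lemma and the continuity of $\Phi$ yield \eqref{normal}.

\subsection{Unknown $\Theta$}
Work on the event \eqref{eig}, and let $A_+\subseteq B\subseteq A$. Comparison with $\kappa=e_j$ gives $\|v_B\|^2\le\|X_j\|^2\le\bar cn$. The KKT conditions read
\[
X_k^Tv_B=-n\lam_j\tau_k^B\quad(k\ne j),
\]
where $\tau_k^B=0$ for $k\in B$, and otherwise $\tau^B_k$ is a subgradient of $|\cdot|$ at $\kappa_k^B$.

Suppose that a set $T$ of $\lceil m_0/3\rceil$ penalized coordinates of $\kappa^B$ were all nonzero. Then $|T|n^2\lam_j^2=\|X_T^Tv_B\|^2\le\bar c^2n^2$, which is false for large $n$ because $c_2\ge32C_{\max}$. So fewer than $m_0/3$ penalized coordinates are nonzero, and \eqref{eig} applies to both $\kappa^B$ and $\delta=\kappa^B-\kappa^A$. Since $\kappa_j^B=1$,
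\[
\langle X_j,v_B\rangle=\|v_B\|^2+n\lam_j\sum_{k\ne j}\tau_k^B\kappa_k^B\ge\|v_B\|^2\ge\underline c\,n .
\]
For $k\notin A\setminus B$, $k\ne j$, monotonicity of subgradients gives $\delta_k(\tau_k^B-\tau_k^A)\ge0$. As $|A\setminus B|\le s_-$ and $\delta_j=0$,
\[
\|X\delta\|^2=-n\lam_j\sum_{k\ne j}\delta_k(\tau_k^B-\tau_k^A)\le n\lam_j\sqrt{s_-}\,\|\delta\|\le\lam_j\sqrt{ns_-/\underline c}\ \|X\delta\| .
\]
Thus $\|v_B-v_A\|\le C\sqrt{s_-\log p}$ for all such $B$ at once, and \eqref{size} follows.

There are at most $2^{s_-}$ sets $B$. Conditionally on $X$, the sub-Gaussian maximal inequality gives
\[
|D_1|\le\max_B|\langle v_B-v_A,\eps\rangle|=O_P(s_-\sqrt{\log p}).
\]
By the KKT conditions and Lemma \ref{lem-fits}(c),
\[
|D_2|\le n\lam_j\|\Delta_{S_-}\|_1=O_P(s_-\log p).
\]

\subsection{Known $\Theta$ and $j\notin S$}\label{sec-known}
We begin with remarks valid for any $j$. The vector $z$ is $N(0,\nu^2I_n)$ with $\nu^2=1/\Theta_{j,j}\asymp1$. It is independent of $(X_{-j},\eps)$, and $X_j-z$ is a function of $X_{-j}$. Both $\|z\|^2/n$ and $\langle X_j,z\rangle/n$ equal $\nu^2+o_P(1)$. Also $\|v_B-z\|\le\|P_Az\|=O_P(\sqrt s)$ for all $B\subseteq A$. This proves \eqref{size}.

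Let $Q=P_A-P_{A_+}$ and $\Pi=P_A-P_{\widehat B}$. These are projections, $Q$ has rank at most $s_-$, and $\Pi=\Pi Q=Q\Pi$. We have
\[
D_1=\langle z,\Pi\eps\rangle,\qquad D_2=\langle z,f\rangle,\qquad f=\Pi X_A\Delta_A .
\]
Here $\|\Pi\eps\|\le\|Q\eps\|=O_P(\sqrt{s_-})$. Since $\Pi X_{\widehat B}=0$, \eqref{eig} and Lemma \ref{lem-fits}(c) give
\begin{equation}\label{fnorm}
\|f\|\le\|X_{A\setminus\widehat B}\Delta_{A\setminus\widehat B}\|=O_P(\sqrt{s_-\log p}).
\end{equation}
If $j\notin S$, then $z$ is independent of $\Pi\eps$ and $f$. Hence $|D_1|+|D_2|=O_P(\sqrt{s_-\log p})$.

\subsection{Known $\Theta$ and $j\in S$}
Now $\Pi$ and $f$ depend on $z$. We show that this dependence is masked by the noise.

\medskip\noindent\textbf{Reduction to Gaussian noise.}
The quantities $b,b^*,\|f\|,D_1,D_2$ involve $\eps$ only through $P_S\eps$, and are unchanged when $(X,\eps)$ is replaced by $(OX,O\eps)$. Take $O$ to be an independent Haar matrix and set $\sigma_n=\|\eps\|/\sqrt n$, so that $\sigma_n\to\sigma$ in probability. Then $OX$ has the law of $X$ and is independent of $O\eps$, which is uniform on the sphere of radius $\sigma_n\sqrt n$ given $\sigma_n$. By (F2) with $k=s$, replacing this noise by $N(0,\sigma_n^2I_n)$ changes the joint law of the above quantities by $o(1)$ in total variation. We make this replacement. Lemma \ref{lem-fits}(b) and \eqref{fnorm} remain valid.

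\medskip\noindent\textbf{Decoupling.}
Put
\[
\zeta=Qz,\qquad\bar X_j=X_j-\zeta,\qquad x=P_A^\perp X_j=P_A^\perp\bar X_j,\qquad g=\frac{\langle x,\eps\rangle}{\sigma_n\|x\|}.
\]
Let $\cF$ be generated by $(\sigma_n,X_{-j},\bar X_j,P_{A_+}\eps)$. Given $\cF$, the variables $\zeta$, $Q\eps$ and $g$ are independent centered Gaussians with covariances $\nu^2Q$, $\sigma_n^2Q$ and $1$. For $t\in\R$ define
\[
y_t=X_A\beta_A+\eps-tX_j,\qquad\omega_t=Q\eps-t\zeta,\qquad\xi_t=\zeta+\frac{t\nu^2}{\sigma_n^2+t^2\nu^2}\,\omega_t .
\]
Thus $\xi_t=\zeta-\E(\zeta\mid\cF,\omega_t)$. Given $(\cF,\omega_t)$, it is centered Gaussian with covariance at most $\nu^2I$, while
\[
P_Ay_t=X_A\beta_A+P_{A_+}\eps-tP_A\bar X_j+\omega_t
\]
is fixed. Write $\omega=\omega_{u_j}$ and $\xi=\xi_{u_j}$, and let $\cG$ be generated by $(\cF,u_j,\omega)$. Since $X_Ab_A=M_A(y_{u_j})$, both $b_A$ and $\Pi$ are $\cG$-measurable. The next lemma says that $\xi$ behaves as if the random index $u_j$ were fixed.

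\begin{lemma}\label{lem-decouple}
There are an event $\cE$ holding w.h.p.\ and a constant $C$ such that, for large $n$, $\E[\mathbf 1_{\cE}\langle\xi,h\rangle^2]\le C$ for every $\cG$-measurable vector $h$ with $\|h\|\le1$.
\end{lemma}

\begin{proof}
Let $\cE_0\in\cF$ be the event that $\sigma_n\ge\sigma/2$, $\|x\|^2\ge\underline cn$ and $X_A^TX_A\succeq\underline cnI$. Let $\cE=\cE_0\cap\{\|X_j\|^2\le\bar cn\}$, which holds w.h.p.\ by \eqref{eig}. We condition on $\cF$ throughout and assume $\cE_0$. Write $h=h(u_j,\omega)$ for a measurable function bounded in norm by one, and set
\[
N_t=\langle\xi_t,h(t,\omega_t)\rangle/\nu,\qquad q_t=P_Ay_t-M_A(y_t).
\]
The KKT condition for coordinate $j$ says that either $b_j=0$, or $\langle X_j,P_A^\perp y_t+q_t\rangle=\pm n\lam$ at $t=u_j$. That is, either $u_j=-\beta_j$, or $g=H(u_j)$ for one of the two functions
\[
H(t)=\frac{t\|x\|^2-\langle X_j,q_t\rangle\pm n\lam}{\sigma_n\|x\|}.
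\]
Since $\E N_{-\beta_j}^2\le1$, it suffices to bound $\E[\mathbf 1_\cE N^2_{H^{-1}(g)}]$ for each sign.

By \eqref{lip}, $t\mapsto-\langle X_j,q_t\rangle$ is nondecreasing and $\|P_AX_j\|^2$-Lipschitz. So $H$ is a Lipschitz bijection of $\R$. With $\alpha=\|x\|/\sigma_n$ and $K=\bar c/\underline c$, we have $H'\ge\alpha$ almost everywhere, and $H'\le K\alpha$ on $\cE$.

For fixed $t$, given $\omega_t$, the pair $(N_t,H(t))$ is jointly Gaussian and $N_t$ is centered. Both variances are at most one for large $n$, that of $H(t)$ by \eqref{resid}. Let $\varphi$ be the standard normal density. Two Gaussian integrations by parts give, conditionally on $\omega_t$ and with $H=H(t)$,
\[
\E[N_t^2\varphi(H)]=\mathrm{Var}(N_t)\,\E\varphi(H)+\mathrm{Cov}(N_t,H)^2\,\E\varphi''(H)\le\E[(1+H^2)\varphi(H)].
\]
The variable $g$ is independent of $\cE$ and of the processes $N$ and $H$. Integrating it out and substituting $g=H(t)$,
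\begin{align*}
\E[\mathbf 1_\cE N^2_{H^{-1}(g)}]
&=\E\,\mathbf 1_\cE\!\int N_t^2\,\varphi(H(t))H'(t)\,dt
\ \le\ K\alpha\int\E[N_t^2\varphi(H(t))]\,dt\\
&\le K\,\E\!\int(1+H(t)^2)\,\varphi(H(t))H'(t)\,dt=2K.\qedhere
\end{align*}
\end{proof}

\noindent\textbf{Bounding $D_1$ and $D_2$.}
Let $\ell=C_0\rho_S\lam=o(1)$, so that $|u_j|,|u_j^*|\le\ell$ w.h.p. The norms of $\zeta$, $\omega$ and $\xi$ are $O_P(\sqrt{s_-})$, and $\|\xi-\zeta\|=O_P(\ell\sqrt{s_-})$. Since $\Pi\omega$ is $\cG$-measurable, Lemma \ref{lem-decouple} gives
\begin{equation}\label{D1}
D_1=\langle\xi,\Pi\omega\rangle+\langle\zeta-\xi,\Pi\omega\rangle+u_j\langle\zeta,\Pi\zeta\rangle=O_P(\sqrt{s_-}+\ell s_-).
\end{equation}

For $D_2=\langle\zeta,f\rangle$, put $\mu=X_Ab_A$. Then $X_Ab_A^*=M_A(\mu-u_j^*X_j)$. Define
\[
f_t=\Pi\{2\mu-X_A\beta_A-M_A(\mu-t\bar X_j)\}.
\]
This path is $\cG$-measurable and $\|\bar X_j\|$-Lipschitz. By \eqref{lip}, w.h.p.\ $\|f-f_{u_j^*}\|\le\ell\|\zeta\|$ and $\|f-f_0\|\le\ell\|X_j\|$. Let $\dot f_t$ be the derivative where it exists and $0$ elsewhere. Then w.h.p.
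\[
|D_2|\le\|\zeta-\xi\|\,\|f\|+\ell\|\xi\|\,\|\zeta\|+|\langle\xi,f_0\rangle|+\int_{-\ell}^{\ell}|\langle\xi,\dot f_t\rangle|\,dt .
\]
By Lemma \ref{lem-decouple}, the third term is $O_P(\|f_0\|)$. By the same lemma for $\dot f_t/\|\bar X_j\|$ and Fubini's theorem, the fourth is $O_P(\ell\sqrt n)$. Together with \eqref{fnorm},
\[
D_2=O_P\big(\ell s_-\sqrt{\log p}+\sqrt{s_-\log p}+\ell\sqrt n\big).
\]
This and \eqref{D1} give the last line of \eqref{rates}. Theorem \ref{thm-main} is proved.\qed

\appendix
\section{Proofs of the remaining results in Section \ref{sec-theory}}

\subsection{Proof of Lemma \ref{lem-fits}}
Let $r=y-Xb=\eps-Xu$ and $r^*=X(b-b^*)=-Xu^*$. The KKT conditions are
\[
X_S^Tr=n\lam\tau,\qquad X_S^Tr^*=n\lam\tau^*,
\]
where $\tau$ and $\tau^*$ are subgradients of $\|\cdot\|_1$ at $b_S$ and $b_S^*$.

By \eqref{eig} and \eqref{resid}, w.h.p.\ the following holds for all $T\subseteq S$ and all $a$: the Lasso on $T$ with response $X_Ta+\eps$ or $X_Ta$ has squared residual norm at most $\|\eps\|^2+o(n)\le4\sigma^2n$. We also use the bound
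\begin{equation}\label{tail}
\PP\big(|\langle W,x\rangle|>2\gamma\|x\|\sqrt{\log p}\big)\le2p^{-2}\qquad\text{for }W\sim N(0,\gamma^2I_n)\text{ independent of }x.
\end{equation}

(a) For $k\notin S$, write $X_k=X_S\Sigma_{S,S}^{-1}\Sigma_{S,k}+W_k$. Then $W_k$ is independent of $(X_S,\eps)$, and its entries have variance at most $K_1$. By \eqref{tail}, w.h.p.\ for all $k\notin S$,
\[
\max(|X_k^Tr|,|X_k^Tr^*|)\le\phi n\lam+4\sigma\sqrt{K_1n\log p}<n\lam .
\]
So $b$ and $b^*$ satisfy the unrestricted KKT conditions, strictly off $S$. All solutions of a Lasso problem share the same residual, and $X_S$ has full rank. Hence these solutions are unique, and $\hat\beta=b$, $\hat\beta^*=b^*$. On this event,
\[
\|P_S^\perp\eps\|^2\le\|P_{\widehat S}^\perp y\|^2\le\|r\|^2\le\|\eps\|^2+o(n).
\]
Since $\E\|P_S\eps\|^2=s\sigma^2=o(n)$, it follows that $\hat\sigma\to\sigma$.

(b) Fix $k\in S$, and let $T=S\setminus\{k\}$, $U_k=|u_k|+|u_k^*|$ and $x_0=X_T\beta_T+\eps$. Minimizing over the coordinates in $T$ with the $k$th held fixed shows that
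\[
F_1:=X_Tb_T=M_T(x_0-u_kX_k),\qquad F_2:=X_Tb_T^*=M_T(F_1-u_k^*X_k).
\]
Let $\mu_1=M_T(x_0)$ and $\mu_2=M_T(\mu_1)$. By \eqref{lip}, $\|F_i-\mu_i\|\le U_k\|X_k\|$ for $i=1,2$. The definitions of $r$ and $r^*$ give
\begin{align*}
u_kX_k&=(x_0-\mu_1)-r-(F_1-\mu_1),\\
u_k^*X_k&=(\mu_1-\mu_2)-r^*+(F_1-\mu_1)-(F_2-\mu_2).
\end{align*}
Take inner products with $z_k=X_S\Sigma_{S,S}^{-1}e_k$. This vector is independent of $(X_T,\eps)$, its entries are i.i.d.\ Gaussian with variance at most $1/C_{\min}$, and $\E\langle z_k,X_k\rangle=n$. W.h.p., for all $k\in S$:
\begin{itemize}
\item $\langle z_k,X_k\rangle\ge n/2$, by Bernstein's inequality;
\item $|\langle z_k,x_0-\mu_1\rangle|+|\langle z_k,\mu_1-\mu_2\rangle|\le C\sqrt{n\log p}$, by \eqref{tail};
\item $|\langle z_k,r\rangle|+|\langle z_k,r^*\rangle|\le2n\rho_S\lam$, by the KKT conditions;
\item $\|P_Tz_k\|\le C(\sqrt s+\sqrt{\log p})=o(\sqrt n)$, by (F1).
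\end{itemize}
Each $F_i-\mu_i$ lies in the range of $P_T$. Therefore
\[
\tfrac n2U_k\le C\sqrt{n\log p}+2n\rho_S\lam+o(n)\,U_k .
\]
Since $\rho_S\ge1/C_{\max}$, this proves (b).

(c) The statement on signs follows from (b). On that event $\tau-\tau^*$ is supported on $S_-$, so its norm is at most $2\sqrt{s_-}$. Subtracting the two KKT conditions,
\[
\Delta_S=(X_S^TX_S)^{-1}X_S^T\eps-n\lam(X_S^TX_S)^{-1}(\tau-\tau^*).
\]
On \eqref{eig}, each coordinate of the first term has second moment at most $\sigma^2/(\underline cn)$ given $X$. The second term has norm at most $2\lam\sqrt{s_-}/\underline c$.\qed

\subsection{Proof of Proposition \ref{prop-example}}
\textbf{The model.}
Let $p=n$, $\eps\sim N(0,I_n)$, $m=\lfloor n/\log^2n\rfloor$ and $d=\lfloor\sqrt n\rfloor$. Take disjoint sets $\{j\}$, $A_+$, $S_-$ of sizes $1$, $m$, $d$, with union $S$. Let $z$ and the columns $X_k$, $k\ne j$, be independent standard Gaussian vectors, and set
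\[
X_j=z+X_{A_+}\mathbf 1/\sqrt m .
\]
The eigenvalues of $\Sigma$ are $1$ and $(3\pm\sqrt5)/2$. Also $\phi=0$, $\Theta_{j,j}=1$, $X\Theta_j=z$ and $\rho_S=1+\sqrt m$ for large $n$. Put $\theta=1-(m+1)/n$. Let $\beta_k=1$ on $S_+=A_+\cup\{j\}$ and $\beta_k=\lam/\theta$ on $S_-$. For large $n$, these are the strong and weak sets of Lemma \ref{lem-fits}. We have $s\log p\ll n$ and $\rho_Ss_-\log p\sim n$.

By \eqref{D1}, $D_1=o_P(\sqrt n)$, and $\|\hat v\|/\sqrt n\to1$ by Section \ref{sec-known}. In view of \eqref{clt} and \eqref{stat}, it suffices to show that $D_2/\sqrt n\to-c_1^2/\sqrt{2\pi}$ in probability.

\medskip\noindent\textbf{The weak coordinates.}
Write $Z=X_{S_-}$, and use the subscript ``$-$'' for restriction to $S_-$. Define
\[
\psi^*=n\lam X_{S_+}(X_{S_+}^TX_{S_+})^{-1}\mathbf 1,\qquad\psi=\psi^*+P_{S_+}^\perp\eps,\qquad\Gamma=Z^TP_{S_+}^\perp Z/n .
\]
Then $\|\psi^*\|^2=O_P(nm\lam^2)=o_P(n)$ and $\|\psi\|^2/n\to1$. Both vectors are independent of $Z$. By \eqref{tail}, w.h.p.\ $\|Z^T\psi\|_\infty+\|Z^T\psi^*\|_\infty\le n\lam$. By (F1), $\|\Gamma-\theta I\|=O_P(n^{-1/4})$.

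By Lemma \ref{lem-fits}(c), w.h.p.\ $P_{S_+}r=P_{S_+}r^*=\psi^*$. The KKT conditions on $S_-$ then become
\[
\lam\tau_-=Z^T\psi/n-\Gamma u_-,\qquad\lam\tau_-^*=Z^T\psi^*/n-\Gamma u_-^* .
\]
Hence $u_-$ and $u_-^*$ have norm $O_P(\lam\sqrt d)$, and
\[
\theta b_-+\lam\tau_-=\lam\mathbf 1+Z^T\psi/n+E,\qquad\theta b_-^*+\lam\tau_-^*=\theta b_-+Z^T\psi^*/n+E^*,
\]
with $\|E\|+\|E^*\|=O_P(\lam)$. So $\theta b_-$ and $\theta b_-^*$ are obtained by soft thresholding the right-hand sides at level $\lam$. Without $E$ and $E^*$, this would give $\theta b_k=\max(Z_k^T\psi/n,0)$ and $b_-^*=0$. Soft thresholding is $1$-Lipschitz, so $\|b_-^*\|=O_P(\lam)$.

Let $J=\{k\in S_-:Z_k^T\psi<0\}$ and $J'=\{k\in S_-:b_k=0\}$. Every $k\in J\triangle J'$ satisfies $|Z_k^T\psi|/n\le|E_k|$. There are $O_P(n^{1/3})$ indices with $|Z_k^T\psi|/n\le n^{-2/3}$, and $O_P(n^{1/3}\log n)$ with $|E_k|>n^{-2/3}$. Thus $|J\triangle J'|=O_P(n^{1/3}\log n)$.

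Define $\delta\in\R^{S_-}$ by $\delta_k=\Delta_k=-\lam/\theta-b_k^*$ on $J'$ and $\delta_k=0$ elsewhere. Then
\[
\|\delta\|=O_P(\lam n^{1/4}),\qquad\|\delta+(\lam/\theta)\mathbf 1_J\|=O_P(\lam n^{1/6}\sqrt{\log n}).
\]

\noindent\textbf{The bias.}
Let $W=P_{A_+}^\perp Z$, whose columns span the range of $Q$. The vector $f=P_{\widehat B}^\perp Z\delta$ equals $W\delta$ minus its projection onto the columns of $W$ outside $J'$. By (F1), $\|W^TW/n-(1-m/n)I\|=O_P(n^{-1/4})$. As $\delta$ vanishes outside $J'$, that projection has norm $O_P(n^{1/4}\|\delta\|)=O_P(\sqrt{\log n})$. Hence
\[
\|f+(\lam/\theta)W\mathbf 1_J\|=O_P(n^{1/6}\log n).
\]
Since $\|Qz\|=O_P(n^{1/4})$, we obtain, with $\tilde z=P_{A_+}^\perp z$,
\[
D_2=-\frac\lam\theta\sum_{k\in S_-}\langle\tilde z,Z_k\rangle\,\mathbf 1(Z_k^T\psi<0)+o_P(\sqrt n).
\]
Given $(X_{S_+},\eps)$, the summands are i.i.d.\ with mean $-\langle\tilde z,\psi\rangle/(\sqrt{2\pi}\|\psi\|)$ and variance at most $\|z\|^2$. The vector $\tilde z$ lies in the column space of $X_{S_+}$, and $X_{S_+}^T\psi^*=n\lam\mathbf 1$. So
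\[
\langle\tilde z,\psi\rangle=\langle z,\psi^*\rangle-\langle P_{A_+}z,\psi^*\rangle=n\lam(1-\sqrt m)+O_P(m\sqrt n\,\lam)=-(1+o_P(1))\,n\lam\sqrt m .
\]
By Chebyshev's inequality, the sum is within $O_P(\sqrt{nd})$ of its conditional mean. Therefore
\[
\frac{D_2}{\sqrt n}=-(1+o_P(1))\frac{d\lam^2\sqrt m}{\sqrt{2\pi}}+o_P(1)\longrightarrow-\frac{c_1^2}{\sqrt{2\pi}},
\]
as required.\qed

\end{document}
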